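\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tc}{\mathrm{t}}
\newcommand{\kub}{\mathrm{K}}
\newcommand{\eins}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\relint}{relint}

\title[Translation counts in all dimensions]{Translation Counts in All Dimensions: The Existence Problem and Extremal Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

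\begin{document}

\begin{abstract}
The functions on $\RR^n/\ZZ^n$ of the form $\tc_K(v)=|(K-v)\cap\ZZ^n|$, with $K$ a convex body, are characterized in every dimension. They are the functions that are locally finite sums of indicator functions of convex bodies, have Euler integral $1$, and whose $m$th Euler convolution power is $m^n$ times their $m$th Kubert--Lang transform for every $m$. An existence theorem was previously available only for lattice polygons. It is also shown that the inequality $\tc_P(v)\le 2^{n-2}\tc_P(0)$, conjectured by Freyer and Henk for origin symmetric lattice polytopes, fails in every dimension $n\ge3$, and that the optimal constant is $(1+o(1))2^{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}

A convex body is a non-empty compact convex set $K\subset\RR^n$. Its \emph{translation count}
\[
\tc_K(v)=|(K-v)\cap\ZZ^n|=\sum_{z\in\ZZ^n}\eins_K(v+z)
\]
is a function on the torus $\TT^n=\RR^n/\ZZ^n$. We identify such functions with periodic functions on $\RR^n$ throughout.

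There are three basic questions about $\tc_K$: does it determine $K$, which functions arise in this way, and how large can its values be? The first was answered for rational polytopes by Alhajjar \cite{Alh} and by Higashitani, Murai and Yoshinaga \cite{HMY}, and in general by Freyer and Hofst\"atter \cite{FHo}: $\tc_K$ determines $K$ up to integer translation. The second was raised in \cite{FHo} and answered there for lattice polygons. For the third, a conjecture was made in \cite{FHe}. In this paper we solve the second problem for all convex bodies in all dimensions. We also disprove the conjecture and find the asymptotically sharp bound that replaces it.

To state the existence theorem we need some notation. Let $\U$ be the group of integer combinations of indicator functions of convex bodies. The Euler characteristic $\chi\colon\U\to\ZZ$ is the homomorphism with $\chi(\eins_K)=1$ for every convex body $K$. A function on $\TT^n$ is \emph{polyconvex} if it agrees near each point with an element of $\U$, and $\U(\TT^n)$ denotes the group of these functions. It contains every integer-valued function that is constant on the relatively open cells of a finite polyhedral subdivision of the torus. For $f,g\in\U(\TT^n)$, the \emph{Euler integral} and the \emph{Euler convolution} are
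\[
\int f\,\mathrm d\chi=\chi\bigl(f\eins_{[0,1)^n}\bigr),\qquad (f*g)(v)=\int f(x)\,g(v-x)\,\mathrm d\chi(x).
\]
For a piecewise constant function, the integral is the sum of $(-1)^{\dim C}f(C)$ over the relatively open convex cells $C$. The \emph{index} of $f$ in direction $u\in\RR^n$ is the function
\begin{equation}\label{eq:index}
\partial_uf(x)=f(x)-\lim_{\varepsilon\searrow0}\,\lim_{\eta\searrow0}\,\chi\bigl(f\,\eins_{\{y\,:\,|y-x|\le\varepsilon,\ \langle u,y-x\rangle\ge\eta\}}\bigr).
\end{equation}
Thus $\partial_0f=f$. If $f$ is piecewise constant and $x$ is a generic point of a hyperplane with normal $u$, then $\partial_uf(x)$ is the jump of $f$ at $x$ in direction $u$. Finally, as in \cite{FHo,KL}, the \emph{Kubert--Lang operators} are
\[
\kub_mf(v)=\frac1{m^n}\sum_{x\in\TT^n:\,mx=v}f(x),\qquad m\in\ZZ_{>0}.
\]

\begin{MainTheorem}\label{mt:existence}
A function $f\in\U(\TT^n)$ is the translation count of a convex body if and only if the following two conditions hold.
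\begin{enumerate}
\item[\textup{(E)}] $\int f\,\mathrm d\chi=1$, and $f^{*m}=m^n\,\kub_mf$ for all $m\in\ZZ_{>0}$.
\item[\textup{(P)}] $\partial_uf\ge0$ for all $u\in\RR^n$.
\end{enumerate}
\end{MainTheorem}

The body is recovered from $f$ by the explicit formula \eqref{eq:support}, and it is a polytope if $f$ is piecewise constant. Condition (P) is local, and it holds automatically when no negative coefficients are needed to represent $f$. This gives a characterization among all functions on the torus.

\begin{MainCorollary}\label{mc:all}
A function $f\colon\TT^n\to\RR$ is the translation count of a convex body if and only if it is, near each point, a finite sum of indicator functions of convex bodies, and satisfies \textup{(E)}.
\end{MainCorollary}

The tools behind these statements are classical. The product $\eins_K*\eins_L=\eins_{K+L}$ appears in the work of Groemer \cite{Gro}, McMullen \cite{McM89} and Schapira \cite{Scha}, and \eqref{eq:index} is a version of Schneider's index \cite{Sch80}. The closest earlier result is due to Pukhlikov and Khovanskii \cite{PK}: up to sign, the invertible polyhedral functions on $\RR^n$ are the virtual polytopes. On the torus invertibility is much too weak. For $n\ge2$, for instance, $1+\eins_{\ZZ^n}$ is invertible and satisfies (P), but it is not a translation count. Condition (E) is modelled on the identity $\psi^mL=L^m$ for the Adams operations on a line bundle; see Morelli \cite{Mor} for the connection between polytopes and toric K-theory. What has to be proved is that (E) is rigid and that, together with (P), it forces convexity. No finite set of values of $m$ suffices for this (Remark~\ref{rem:primes}).

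For lattice polytopes the equations can be solved explicitly. Recall from \cite{McM77,HMY,FHo} that a lattice polytope $P$ has Ehrhart translation coefficients $\tc_{P,i}$, defined by
\begin{equation}\label{eq:ehrhart}
\tc_{mP}=\sum_{i=0}^nm^i\,\tc_{P,i},\qquad m\in\ZZ_{\ge0}.
\end{equation}
Let $E_1$ be the space of real functions $g$ that are constant on the cells of some central toric arrangement and satisfy $\kub_mg=m^{1-n}g$ for all $m$. The next theorem extends the planar description in \cite[Thm.~D, Cor.~E]{FHo} to all dimensions.

\begin{MainTheorem}\label{mt:lattice}
A function $f$ is the translation count of a lattice polytope $P$ if and only if
\[
f=\eins_{\ZZ^n}+g+\frac{g^{*2}}{2!}+\dots+\frac{g^{*n}}{n!}
\]
for some $g\in E_1$ such that $\partial_ug$ takes values in $\ZZ_{\ge0}$ whenever $u^\perp\cap\ZZ^n$ has rank one. In this case $\tc_{P,i}=g^{*i}/i!$ for all $i$.
\end{MainTheorem}

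We turn to extremal values. Wills \cite{Wil} proved that $\tc_P(v)\le\tc_P(0)$ for lattice polygons. For origin symmetric convex bodies in $\RR^n$, Freyer and Henk \cite{FHe} proved the sharp inequality
\begin{equation}\label{eq:FH}
\tc_K(v)\le2^{n-1}\bigl(\tc_K(0)+1\bigr).
\end{equation}
Let $c_n$ be the supremum of $\tc_P(v)/\tc_P(0)$ over all origin symmetric lattice polytopes $P\subset\RR^n$ and all $v\in\RR^n$. Double pyramids over cubes give $c_n\ge2^{n-2}$. It was conjectured in \cite{FHe} that equality holds, and the conjecture is recalled in \cite{FHo}. We show that it fails in every dimension $n\ge3$, and asymptotically by the largest factor that \eqref{eq:FH} allows.

\begin{MainTheorem}\label{mt:extremal}
We have $c_n>2^{n-2}$ for every $n\ge3$, and
\[
\lim_{n\to\infty}\frac{c_n}{2^{n-1}}=1.
\]
\end{MainTheorem}

We do not determine the exact value of $c_n$ for any $n\ge3$.

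\subsection*{Outline}
Section~\ref{sec:prelim} sets up the ring of polyconvex functions on the torus. Theorem~\ref{mt:existence} and Corollary~\ref{mc:all} are proved in Section~\ref{sec:existence}, and Theorem~\ref{mt:lattice} in Section~\ref{sec:lattice}. Section~\ref{sec:extremal} contains the proof of Theorem~\ref{mt:extremal} and can be read independently.

\section{Preliminaries}\label{sec:prelim}

For a convex body $K$ we write $h_K$ for its support function and $K_u=\{x\in K:\langle u,x\rangle=h_K(u)\}$ for its support set, so that $K_0=K$. We use the identities $(K+L)_u=K_u+L_u$ and $h_{K_u}=h_K'(u;\cdot)$, where the prime denotes the one-sided directional derivative; see \cite[Sec.~1.7]{Sch14}.

\subsection{The convex ring}
For the existence of $\chi$ see \cite[Thm.~I.7.4]{Bar}. The group $\U$ is closed under pointwise multiplication and contains the indicator functions of half-open parallelepipeds. If $\varphi=\sum_im_i\eins_{K_i}$ and $C$ is closed and convex, then $\chi(\varphi\eins_C)$ is the sum of those $m_i$ for which $K_i\cap C\neq\emptyset$. Consequently,
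\begin{equation}\label{eq:hphi}
h_\varphi(u):=\int_{-R}^\infty\chi\bigl(\varphi\,\eins_{\{\langle u,\cdot\rangle\ge s\}}\bigr)\,\mathrm ds-R\,\chi(\varphi)=\sum_im_ih_{K_i}(u)
\end{equation}
for all large $R$. In particular, the right-hand side depends only on $\varphi$. Translating $\varphi$ by $z$ adds $\chi(\varphi)\langle z,\cdot\rangle$ to $h_\varphi$.

Formula \eqref{eq:index} gives $\partial_u\eins_K=\eins_{K_u}$. Indeed, if $x\notin K$ or $x\in K_u$, then the cap in \eqref{eq:index} misses $K$ for small $\varepsilon$. If $x\in K\setminus K_u$, then the cap meets $K$ once $\eta$ is small.

\subsection{Polyconvex functions on the torus}
Let $f\in\U(\TT^n)$. Cutting $[0,1)^n$ into small half-open cubes shows that $f\eins_{[0,1)^n}\in\U$. The periodization of this function is $f$. Hence $\U(\TT^n)$ is precisely the group generated by the translation counts. We define the \emph{support function} of $f$ by
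\begin{equation}\label{eq:support}
h_f=h_{f\eins_{[0,1)^n}},
\end{equation}
using \eqref{eq:hphi}. We write $h\equiv h'$ if $h-h'=\langle z,\cdot\rangle$ for some $z\in\ZZ^n$.

\begin{lemma}\label{lem:support}
If $f=\sum_im_i\tc_{K_i}$, then $\int f\,\mathrm d\chi=\sum_im_i$ and $h_f\equiv\sum_im_ih_{K_i}$.
\end{lemma}

\begin{proof}
Let $\varphi=\sum_im_i\eins_{K_i}$ and $\varphi_z=\varphi\eins_{z+[0,1)^n}\in\U$ for $z\in\ZZ^n$. Then $\varphi$ is the finite sum of the $\varphi_z$, and $f\eins_{[0,1)^n}$ is the sum of their translates by $-z$. These translations preserve $\chi$ and change \eqref{eq:hphi} by integral linear functions.
\end{proof}

Note that $\tc_K=\tc_L$ now implies $h_K\equiv h_L$. This is a short proof of the uniqueness theorem \cite[Thm.~A]{FHo}.

From now on we abbreviate $\Psi_m=m^n\kub_m$.

\begin{lemma}\label{lem:ring}
For convex bodies $K,L$, for $g\in\U(\TT^n)$, $u\in\RR^n$ and $m\in\ZZ_{>0}$,
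\begin{gather}
(\tc_K*g)(v)=\chi\bigl(\eins_K\cdot g(v-\cdot)\bigr),\label{eq:conv}\\
\tc_K*\tc_L=\tc_{K+L},\qquad\Psi_m\tc_K=\tc_{mK},\qquad\partial_u\tc_K=\tc_{K_u}.\label{eq:rules}
\end{gather}
Thus $(\U(\TT^n),+,*)$ is a commutative ring with unit $\tc_{\{0\}}=\eins_{\ZZ^n}$. The maps $\Psi_m$ and $\partial_u$ are ring endomorphisms that preserve the Euler integral, and $\Psi_m\partial_u=\partial_u\Psi_m$. Moreover, $h_{\partial_uf}\equiv h_f'(u;\cdot)$.
\end{lemma}

\begin{proof}
The function $\tc_K\cdot g(v-\cdot)$ is the periodization of $\eins_K\cdot g(v-\cdot)\in\U$, so \eqref{eq:conv} follows from Lemma~\ref{lem:support}. For $g=\tc_L$, its right-hand side counts the $z\in\ZZ^n$ with $K\cap(v+z-L)\ne\emptyset$, that is, with $v+z\in K+L$. Both $\Psi_m\tc_K(v)$ and $\tc_{mK}(v)$ count the points $y\in K$ with $my\in v+\ZZ^n$. The last identity in \eqref{eq:rules} holds because $\partial_u$ is linear and local. The remaining claims follow by linearity from \eqref{eq:rules} and Lemma~\ref{lem:support}.
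\end{proof}

\section{Existence}\label{sec:existence}

We call $f\in\U(\TT^n)$ a \emph{solution} if it satisfies (E). By Lemma~\ref{lem:ring}, every translation count is a solution, and $\partial_u$ maps solutions to solutions. We first show that a solution is determined by its support function, and then that (P) makes this support function convex.

\subsection{Auxiliary results}
For an abelian group $G$, let $\ZZ[G]$ be its group ring, with basis $[p]$, $p\in G$. We write $\Psi_m$ also for the endomorphism $[p]\mapsto[mp]$.

\begin{lemma}\label{lem:points}
If $\gamma=\sum_p\gamma_p[p]\in\ZZ[G]$ satisfies $\sum_p\gamma_p=1$ and $\gamma^2=\Psi_2\gamma$, then $\gamma=[p]$ for some $p\in G$.
\end{lemma}

\begin{proof}
Give $G$ the discrete topology. For every character $\omega$ of $G$ we have $\hat\gamma(\omega)^2=\hat\gamma(\omega^2)$. Hence $S=\sup|\hat\gamma|$ satisfies $S^2\le S$, so $S\le1$. Parseval's identity gives $\sum_p\gamma_p^2\le1$.
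\end{proof}

For a linear subspace $E\subseteq\RR^n$, let $\U_E$ be the group generated by the $\tc_K$ with $K$ contained in a translate of $E$. It is a subring that is stable under $\Psi_m$, and $\partial_u\U_E\subseteq\U_{E\cap u^\perp}$. We identify $\U_{\{0\}}$ with $\ZZ[\TT^n]$ via $\tc_{\{p\}}=[p]$.

Suppose that $E$ is rational, that is, spanned by $E\cap\ZZ^n$. Let $\TT_E\subseteq\TT^n$ be its image and $G_E=\TT^n/\TT_E$. For $\gamma\in\ZZ[G_E]$, let $\tilde\gamma$ be the function on $\TT^n$ with value $\gamma_p$ on the coset $p$.

\begin{lemma}\label{lem:cosets}
Let $E$ be rational of dimension $j\ge1$. There is a ring homomorphism $\rho\colon\U_E\to\ZZ[G_E]$, commuting with all $\Psi_m$, such that $\rho(\tc_K)=[p]$ for $K\subset p+E$. For $\gamma\in\ZZ[G_E]$ and $f\in\U_E$ we have $\tilde\gamma\in\U_E$ and
\[
f*\tilde\gamma=\widetilde{\rho(f)\gamma},\qquad\rho(\tilde\gamma)=0,\qquad\Psi_m\tilde\gamma=m^j\,\widetilde{\Psi_m\gamma}.
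\]
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_j$ be a basis of $E\cap\ZZ^n$. The indicator function of the coset $p+\TT_E$ is the periodization of a half-open fundamental parallelepiped, namely
\begin{equation}\label{eq:coset}
\widetilde{[p]}=\tc_{\{p\}}*\bigl(\tc_{[0,b_1]}-\tc_{\{0\}}\bigr)*\dots*\bigl(\tc_{[0,b_j]}-\tc_{\{0\}}\bigr).
\end{equation}
So $\tilde\gamma\in\U_E$. If $K\subset p+E$, then \eqref{eq:conv} gives $(\tc_K*\tilde\gamma)(v)=\tilde\gamma(v-p)$. Taking $\gamma=[0]$ shows that $\rho$ is well defined, and the first formula follows. By \eqref{eq:rules}, $\rho$ is multiplicative and commutes with $\Psi_m$. The second formula then follows from \eqref{eq:coset}. The third holds because multiplication by $m$ maps $p+\TT_E$ onto $mp+\TT_E$ with fibres of size $m^j$.
\end{proof}

\begin{lemma}\label{lem:noindex}
Let $\dim E\ge1$, and let $g\in\U_E$ be non-zero with $\partial_ug=0$ for all $u\in E\setminus\{0\}$. Then $E$ is rational and $g=\tilde\gamma$ for some $\gamma\in\ZZ[G_E]$.
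\end{lemma}

\begin{proof}
Write $g=\sum_Lm_L\eins_L$, where $L$ runs over the integer translates of finitely many convex bodies, each contained in a translate of $E$. Fix a translate $A$ of $E$. Every $L$ either lies in $A$ or misses it. For $c\in A$ and $r\ge0$ let
\[
N(c,r)=\sum_{L\subset A,\ \dist(c,L)\le r}m_L.
\]
A point $x\in A$ is the nearest point of $L$ to $c$ if and only if $x\in L_{c-x}$. Grouping the bodies by their nearest points gives
\[
N(c,r)=g(c)+\sum_{x\in A,\ 0<|x-c|\le r}\partial_{c-x}g(x)=g(c).
\]
Given $c$, choose $r>0$ different from all the numbers $\dist(c,L)$. Then $N(c',r)=N(c,r)$ for all $c'\in A$ close to $c$. Hence $g$ is locally constant on $A$, and therefore constant on $A$.

Now choose $A$ on which $g$ is non-zero. Then $A$ is covered by the bodies $L\subset A$, and these form finitely many orbits under $E\cap\ZZ^n$. So $E/(E\cap\ZZ^n)$ is compact, which means that $E$ is rational. Finally, $g$ is supported on finitely many cosets of $\TT_E$ and is constant on each.
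\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
If $f$ and $f'$ are solutions with $h_f\equiv h_{f'}$, then $f=f'$.
\end{proposition}

\begin{proof}
We prove this for $f,f'\in\U_E$ by induction on $j=\dim E$. If $j=0$, then Lemma~\ref{lem:points} gives $f=\tc_{\{p\}}$ and $f'=\tc_{\{p'\}}$, and $h_f\equiv h_{f'}$ means that $p-p'\in\ZZ^n$.

Let $j\ge1$ and suppose that $g=f-f'\ne0$. For $u\in E\setminus\{0\}$, the functions $\partial_uf$ and $\partial_uf'$ are solutions in $\U_{E\cap u^\perp}$. Their support functions are congruent by Lemma~\ref{lem:ring}, so they are equal by induction. By Lemma~\ref{lem:noindex}, $E$ is rational and $g=\tilde\gamma$ with $\gamma\ne0$.

Lemma~\ref{lem:cosets} gives $\rho(f)=\rho(f')$, and Lemma~\ref{lem:points} shows that this element is $[p]$ for some $p\in G_E$. Subtracting the equations for $f$ and $f'$, we get
\[
\Psi_mg=f^{*m}-f'^{*m}=g*\sum_{a=0}^{m-1}f^{*a}*f'^{*(m-1-a)}.
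\]
By Lemma~\ref{lem:cosets}, this says that $m^j\Psi_m\gamma=m\,[(m-1)p]\,\gamma$. For $\beta=[-p]\gamma\neq0$ it becomes
\begin{equation}\label{eq:beta}
\beta=m^{j-1}\,\Psi_m\beta\qquad\text{for all }m\in\ZZ_{>0}.
\end{equation}
If $j\ge2$, then the coefficients of $\beta$ are divisible by every $m$, which is absurd.

Let $j=1$ and let $S\subset G_E$ be the finite support of $\beta$. By \eqref{eq:beta} we have $S\subseteq mS$, and hence $S=mS$, for all $m$. So every element of $S$ has finite order. Taking for $m$ a common multiple of these orders gives $S=\{0\}$. Thus $\gamma=c\,[p]$ with $c\ne0$, and \eqref{eq:coset} gives $h_g\equiv c\,h_{[0,b_1]}$. This function is not linear, contrary to $h_f\equiv h_{f'}$.
\end{proof}

\subsection{Convexity}
We need an elementary fact about monotone functions.

\begin{lemma}\label{lem:monotone}
Let $g\colon\RR\to\RR$ be right-continuous with left limits, and assume that $g(s-)\le g(s)$ for all $s$. Suppose that there are finitely many non-decreasing functions such that, at each point, $g$ agrees with one of them. Then $g$ is non-decreasing.
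\end{lemma}

\begin{proof}
Suppose that $a<b$ and $g(a)>g(b)$. For $g(b)<y<g(a)$ let $s(y)=\inf\{s\in[a,b]:g(s)\le y\}$. Right-continuity gives $s(y)>a$ and $g(s(y))\le y$. Also $g(s(y))\ge g(s(y)-)\ge y$. Hence $g(s(y))=y$, and $s(y)$ is strictly decreasing in $y$. By the pigeonhole principle there are $y<y'$ such that $g$ agrees with the same non-decreasing function at $s(y')$ and at $s(y)$. This is impossible, since $s(y')<s(y)$.
\end{proof}

We also use a theorem of Anderson and Klee \cite{AK}: the set of points at which a convex function on $\RR^n$ has a subdifferential of dimension at least $2$ has $\sigma$-finite $(n-2)$-dimensional Hausdorff measure. (For $n=1$ this set is empty.) The subdifferential of $h_M$ at $u$ is $M_u$. Therefore, for a convex body $M$ and a vector $e\ne0$, almost every line with direction $e$ consists of points $u$ with $\dim M_u\le1$.

\begin{proposition}\label{prop:convex}
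If a solution $f$ satisfies \textup{(P)}, then $h_f$ is convex.
\end{proposition}

\begin{proof}
Write $f=\sum_{i=1}^km_i\tc_{K_i}$ and let $M=K_1+\dots+K_k$. By Lemma~\ref{lem:support} we have to show that $h=\sum_im_ih_{K_i}$ is convex. Since $h$ is continuous, it suffices to prove convexity along every line $u(s)=u_0+se$ on which $\dim M_{u(s)}\le1$.

Let $g(s)$ and $g_i(s)$ be the right derivatives of $h(u(s))$ and $h_{K_i}(u(s))$. Each $g_i$ is non-decreasing and right-continuous, and $g=\sum_im_ig_i$. We check the other two hypotheses of Lemma~\ref{lem:monotone}. Fix $s$ and put $u=u(s)$.

First, $M_u=\sum_i(K_i)_u$ has dimension at most $1$. So the sets $(K_i)_u$ are segments of lengths $\lambda_i\ge0$, all parallel to one unit vector $w$. It follows that
\[
g(s)-g(s-)=|\langle w,e\rangle|\sum_im_i\lambda_i=|\langle w,e\rangle|\int_{[0,1)^n}\partial_uf\,\mathrm d\mathcal H^1\ge0,
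\]
where $\mathcal H^1$ is one-dimensional Hausdorff measure and the inequality is (P).

Second, starting from $K_i$, take successive support sets in the directions $u,e,e_1,\dots,e_n$. The result is a single point $p_i\in K_i$ with $\langle p_i,e\rangle=g_i(s)$. The function
\[
\partial_{e_n}\cdots\partial_{e_1}\partial_e\partial_uf=\sum_im_i\tc_{\{p_i\}}
\]
is a solution in $\ZZ[\TT^n]$. By Lemma~\ref{lem:points} it is a single basis element, and this must be $[p_l]$ for some $l$. Applying the homomorphism $\ZZ[\TT^n]\to\TT^n$, $[p]\mapsto p$, we find that
\[
z=\sum_im_ip_i-p_l\in\ZZ^n,\qquad\text{and hence}\qquad g(s)=g_l(s)+\langle z,e\rangle.
\]
The vector $z$ is bounded independently of $s$. So at every point $g$ agrees with one of finitely many non-decreasing functions.

By Lemma~\ref{lem:monotone}, $g$ is non-decreasing. As $h(u(s))$ is Lipschitz, it is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:existence}]
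Translation counts satisfy (E) and (P) by Lemma~\ref{lem:support} and \eqref{eq:rules}. Conversely, let $f$ satisfy (E) and (P). The function $h_f$ is positively homogeneous, and it is convex by Proposition~\ref{prop:convex}. So $h_f=h_K$ for a convex body $K$. Now $f$ and $\tc_K$ are solutions with congruent support functions, and Proposition~\ref{prop:rigid} gives $f=\tc_K$.
\end{proof}

If $f$ is piecewise constant, then the $K_i$ can be chosen to be polytopes. In that case $h_f$ is piecewise linear and $K$ is a polytope.

\begin{proof}[Proof of Corollary~\ref{mc:all}]
The sum $\tc_K=\sum_z\eins_{K-z}$ is locally finite, so the conditions are necessary. If $f=\sum_i\eins_{K_i}$ near $x$, then $\partial_uf(x)=\sum_i\eins_{(K_i)_u}(x)\ge0$. So the local condition implies that $f$ is polyconvex and satisfies (P), and Theorem~\ref{mt:existence} applies.
\end{proof}

\begin{remark}\label{rem:primes}
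No finite set of equations in (E) suffices when $n\ge2$. Let $q$ be a prime, and let $g$ be the indicator function of the union of the circles $\{se_1+\frac aqe_2:s\in\RR\}$, $1\le a<q$. Put $f=\eins_{\ZZ^n}+g$. Then $f$ is locally a sum of indicator functions of convex bodies, and $\int f\,\mathrm d\chi=1$. Lemma~\ref{lem:cosets} gives $g*g=0$, so $f^{*m}=\eins_{\ZZ^n}+mg$. This equals $\Psi_mf$ whenever $q\nmid m$, but not for $m=q$.
\end{remark}

\section{Lattice polytopes}\label{sec:lattice}

We extend $*$ and $\partial_u$ linearly to real combinations of polyconvex functions. We use the following case of \cite[Thm.~B]{FHo}.

\begin{theorem}[Freyer, Hofst\"atter]\label{thm:FHo}
The space $E_1$ is the real linear span of the functions $\tc_{P,1}$, where $P\subset\RR^n$ ranges over all lattice polytopes.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mt:lattice}]
Let $P$ and $Q$ be lattice polytopes. Insert \eqref{eq:ehrhart} into the identities
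\[
\tc_{aP}*\tc_{bP}=\tc_{(a+b)P},\qquad\tc_{aP}*\tc_{aQ}=\tc_{a(P+Q)},\qquad\partial_u\tc_{aP}=\tc_{aP_u},
\]
and compare coefficients. Since $\tc_{P,0}=\eins_{\ZZ^n}$ is the unit, we obtain
\begin{equation}\label{eq:exp}
\tc_{P,i}=\frac{\tc_{P,1}^{*i}}{i!},\qquad\tc_{P+Q,1}=\tc_{P,1}+\tc_{Q,1},\qquad\partial_u\tc_{P,1}=\tc_{P_u,1}.
\end{equation}
Suppose that $u^\perp\cap\ZZ^n=\ZZ z$ with $z\ne0$. Then $P_u$ is an integer translate of $[0,\ell z]$ for some $\ell\in\ZZ_{\ge0}$, and therefore
\begin{equation}\label{eq:edge}
\partial_u\tc_{P,1}=\ell\,\eins_{\TT_{\RR z}}.
\end{equation}
So $g=\tc_{P,1}$ has the required properties.

Conversely, let $g$ be as in the theorem. By Theorem~\ref{thm:FHo}, $g=\sum_jr_j\tc_{P_j,1}$ with $r_j\in\RR$. We may assume that $M=\sum_jP_j$ is full-dimensional. The function $h=\sum_jr_jh_{P_j}$ is linear on each cone of the normal fan of $M$.

Let $W$ be a cone of codimension one in this fan, with primitive normal $z$. Choose $u\in\relint W$ with $u^\perp\cap\ZZ^n=\ZZ z$, and let $\ell_j$ be the lattice length of $(P_j)_u$. When $W$ is crossed in the direction of $z$, the gradient of $h$ changes by $(\sum_jr_j\ell_j)z$. By \eqref{eq:edge} and the hypothesis on $g$, the coefficient $\sum_jr_j\ell_j$ is a non-negative integer. Hence $h$ is convex and its gradients differ by lattice vectors. So $h-h_P$ is linear for some lattice polytope $P$.

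It remains to show that $g=\tc_{P,1}$. For this it suffices to prove that $\sum_ks_k\tc_{Q_k,1}=0$ whenever the $Q_k$ are lattice polytopes and $\sum_ks_kh_{Q_k}$ is linear. The latter is a rational linear condition on the $s_k$, so we may assume that they are integers. Then the lattice polytopes $\sum_{s_k>0}s_kQ_k$ and $\sum_{s_k<0}|s_k|Q_k$ are integer translates of each other, and the additivity in \eqref{eq:exp} gives the claim.

By \eqref{eq:exp}, $f=\tc_P$ and $\tc_{P,i}=g^{*i}/i!$. These coefficients depend only on $f$, since $\tc_{mP}=\Psi_mf$.
\end{proof}

\section{Translates of symmetric lattice polytopes}\label{sec:extremal}

Our examples are long in the last coordinate, which we call the \emph{height}. The \emph{fibre} of a polytope over a point is the set of heights attained above that point. We arrange that only one fibre over a lattice point is long, while many fibres over a translate of the lattice are long.

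In this section $\eins$ denotes the all-ones vector, and $\bar a=\eins-a$ for $a\in\{0,1\}^k$. Thus $a-\frac12\eins=\frac12(a-\bar a)$. Let
\[
Z_k=\conv\bigl(\{0,1\}^k\cup\{0,-1\}^k\bigr).
\]

\begin{lemma}\label{lem:Z}
The non-zero lattice points of $Z_k$ are the points $\pm a$ with $a\in\{0,1\}^k\setminus\{0\}$, and each of them is a vertex.
\end{lemma}

\begin{proof}
The inequalities $|x_i|\le1$ and $|x_i-x_j|\le1$ hold on $Z_k$, which gives the first claim. For $0<\eta<1/k$, the point $a$ is the unique maximizer of $\langle a-\eta\bar a,\cdot\rangle$ on $Z_k$.
\end{proof}

\subsection{Counterexamples in every dimension}

\begin{proposition}\label{prop:small}
We have $c_3\ge3$, and $c_n\ge2^{n-2}+\frac12$ for all $n\ge4$.
\end{proposition}

\begin{proof}
Let $r$ be a positive even integer.

For $n=3$ let $\Delta=\conv\{(1,0),(0,1),(-1,-1)\}$, and let $P$ be the convex hull of $\pm(\Delta\times\{r\})$. It projects onto the hexagon $Z_2$, so $\tc_P(0)=2r+7$. The points $(\frac23,\frac13)$, $(-\frac13,\frac13)$ and $(-\frac13,-\frac23)$ are congruent modulo $\ZZ^2$ and lie in $\Delta\cap-\Delta$. The fibre over each of them is $[-r,r]$. Hence $\tc_P(\frac23,\frac13,0)\ge6r+3$, and letting $r\to\infty$ gives $c_3\ge3$. Already for $r=6$ we get $39>2\cdot19$.

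For $n\ge4$ let $k=n-2$, and put $\sigma(a)=2a_1-1$ for $a\in\{0,1\}^k$. Let $P$ be the convex hull of the following points and their negatives:
\begin{align*}
&(a,0,-\sigma(a)r)\quad\text{and}\quad(a,1,\sigma(a)r)&&\text{for }a\notin\{0,\eins\},\\
&(a,0,r)\quad\text{and}\quad(a,1,r)&&\text{for }a\in\{0,\eins\}.
\end{align*}
Then $P$ projects onto $Z_{n-1}$, and Lemma~\ref{lem:Z} gives $\tc_P(0)=2r+2^n-1$. We consider the fibres over the coset $(\frac12\eins,0)+\ZZ^{n-1}$.
\begin{itemize}[leftmargin=2em]
\item Let $a\notin\{0,\eins\}$. Since $\sigma(\bar a)=-\sigma(a)$, half the difference of the generators over $(a,j)$ and $(\bar a,j)$ has height $-\sigma(a)r$ for $j=0$, and $\sigma(a)r$ for $j=1$. So the fibre over $(a-\frac12\eins,0)$ is $[-r,r]$.
\item The fibre over $(\frac12\eins,0)$ contains $r$. It also contains $-\frac r2$, as one sees by averaging $(e_1,0,-r)$, $(\bar e_1,1,-r)$, $-(0,1,r)$ and $(\eins,0,r)$.
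\item The fibre over $(\frac12\eins,1)$ contains $r$, by averaging $(0,1,r)$ and $(\eins,1,r)$. It contains $0$, by averaging $(e_1,1,r)$ and $(\bar e_1,1,-r)$.
\end{itemize}
The negatives of the last two base points lie in the same coset. Therefore
\[
\tc_P(\tfrac12\eins,0,0)\ge(2^k-2)\cdot2r+3r+2r=(2^{n-1}+1)r,
\]
and we let $r\to\infty$.
\end{proof}

\subsection{The asymptotic constant}
We write $\ell(x)$ for the sum of the coordinates of a vector $x$. The next construction uses only those $0/1$-vectors for which this sum is close to its mean.

\begin{proposition}\label{prop:large}
Let $n=N+d+1$ with $N,d\ge1$, and let $0<\delta,\varepsilon<\frac12$. Put
\[
\mathcal A=\bigl\{a\in\{0,1\}^N:|\ell(a)-\tfrac N2|\le\delta N\bigr\},\qquad\mathcal B=\bigl\{b\in\{0,1\}^d:|\ell(b)-\tfrac d2|\le\varepsilon d\bigr\}.
\]
Then
\[
c_n\ge|\mathcal A|\,|\mathcal B|\,\frac{1-2\varepsilon}{1+8\varepsilon+14\cdot3^d\delta}.
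\]
\end{proposition}

\begin{proof}
We may assume that $\mathcal A$ and $\mathcal B$ are non-empty. Both are closed under complementation. For $r\in\ZZ_{>0}$ define two finite subsets of $\ZZ^d\times\ZZ$ by
\begin{align*}
R_1&=\bigl\{\bigl(y,\,r(4\ell(y)-d)\bigr):y=b\text{ or }y=b-\bar b\text{ for some }b\in\mathcal B\bigr\},\\
R_0&=\bigl\{\bigl(y,\,r(d-4\ell(y))\bigr):y\in\mathcal B\cup\{0\}\bigr\}.
\end{align*}
On each of them the height is an affine function of $y$, and its absolute value is at most $rd(1+8\varepsilon)$. Let
\[
P=\conv\bigcup_{a\in\mathcal A}\pm\bigl(\{a\}\times R_{a_1}\bigr)\subset\RR^N\times\RR^d\times\RR.
\]
We write points as $(x,y,s)$, and we call the points of this union the generators.

\emph{The translate.} Let $a\in\mathcal A$ with $a_1=1$, and let $b\in\mathcal B$. Half the difference of the generators over $(a,b)$ and $(\bar a,\bar b)$ is
\[
\bigl(a-\tfrac12\eins,\ b-\tfrac12\eins,\ rd\bigr).
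\]
Half the difference of the generators over $(a,b-\bar b)$ and $(\bar a,0)$ is
\[
\bigl(a-\tfrac12\eins,\ b-\tfrac12\eins,\ r(4\ell(b)-3d)\bigr),
\]
and this height is at most $-rd(1-4\varepsilon)$. So the fibre over $(a-\frac12\eins,b-\frac12\eins)$ contains at least $2rd(1-2\varepsilon)$ integers. Since $P=-P$, the same holds when $a_1=0$. Hence
\begin{equation}\label{eq:lower}
\tc_P(\tfrac12\eins,\tfrac12\eins,0)\ge2rd\,(1-2\varepsilon)\,|\mathcal A|\,|\mathcal B|.
\end{equation}

\emph{The lattice points.} Let $(x,y,s)\in P\cap\ZZ^n$, so that $(x,y)\in\{0,\pm1\}^{n-1}$. We distinguish three cases.

If $x\ne0$, then $x$ is a vertex of $Z_N$ by Lemma~\ref{lem:Z}. So $(y,s)$ lies in the convex hull of the one set $\pm R_0$ or $\pm R_1$ that sits over $x$. Hence $s$ is determined by $(x,y)$.

If $x=0$ and $y=0$, then $|s|\le rd(1+8\varepsilon)$.

Finally, let $x=0$ and $y\ne0$. By symmetry we may assume that $y_i=1$ for some $i$. Write the point as a convex combination of generators. Only generators with $y_i=1$ can occur, so none from the sets $-(\{a\}\times R_0)$ does. Let $\alpha_+$, $\alpha_-$ and $\beta$ be the total weights of the generators from the sets $\{a\}\times R_1$, $-(\{a\}\times R_1)$ and $\{a\}\times R_0$, respectively. The equation $x_1=0$ gives $\alpha_+=\alpha_-$. The equation $\ell(x)=0$ gives
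\[
(\alpha_++\beta)(\tfrac12-\delta)\le\alpha_-(\tfrac12+\delta),
\]
and therefore $\beta\le2\delta$. The linear function $s-4r\ell(y)$ equals $-rd$ on the generators of the first kind and $rd$ on those of the second kind. On those of the third kind its absolute value is at most $7rd$. Since $\alpha_+=\alpha_-$, we conclude that
\[
|s-4r\ell(y)|\le7rd\,\beta\le14\,rd\,\delta.
\]

There are fewer than $3^d$ base points in the last case, and at most $3^{n-1}$ in total. Thus
\[
\tc_P(0)\le2rd\,\bigl(1+8\varepsilon+14\cdot3^d\delta\bigr)+3^{n-1}.
\]
Comparing this with \eqref{eq:lower} and letting $r\to\infty$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:extremal}]
The first assertion follows from Proposition~\ref{prop:small}.

For the upper bound in the second, let $P$ be an origin symmetric lattice polytope of dimension $k\le n$. If $k=n$, then $\tc_P(0)\ge2n+1$, and \eqref{eq:FH} gives $\tc_P(v)\le2^{n-1}(1+\frac1{2n+1})\tc_P(0)$. If $k<n$, then either $\tc_P(v)=0$, or $v$ is congruent modulo $\ZZ^n$ to a vector in the linear span of $P$. Applying \eqref{eq:FH} in this span gives $\tc_P(v)\le2^{n-1}\tc_P(0)$. Hence $c_n\le2^{n-1}(1+\frac1{2n+1})$.

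For the lower bound, let $n$ be large and apply Proposition~\ref{prop:large} with
\[
d=\bigl\lfloor\tfrac16\log_3n\bigr\rfloor,\qquad N=n-1-d,\qquad\varepsilon=d^{-1/3},\qquad\delta=N^{-1/3}.
\]
Chebyshev's inequality gives $|\mathcal A|\ge2^N(1-\frac14N^{-1/3})$ and $|\mathcal B|\ge2^d(1-\frac14d^{-1/3})$. Since $\varepsilon\to0$ and $3^d\delta\to0$ as $n\to\infty$, we obtain $c_n\ge(1-o(1))2^{n-1}$.
\end{proof}

\end{document}
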